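\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\title[Refined count in arbitrary genus and dimension]{Refined count for tropical curves of arbitrary genus in arbitrary dimension}
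\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Enumerative geometry, tropical refined invariants, superabundance}

\begin{document}

\begin{abstract}
T.~Blomme proved that a signed refined count of rational tropical curves in any dimension is invariant, under a hypothesis involving an auxiliary $2$-form. We extend this count to curves of every genus, marked by points which cut them into trees. For all constraints we prove an exact formula for its variation: only the families of solutions which escape to infinity contribute. This gives a necessary and sufficient condition for invariance, which holds for generic slopes. Blomme's theorem and the planar theorem of Itenberg and Mikhalkin are both special cases.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Refined counts, in the plane and beyond}

By the correspondence theorem of G.~Mikhalkin \cite{Mik}, the curves of given genus and degree through generic points of a toric surface can be counted tropically. Each trivalent plane tropical curve through the points contributes a product $\prod_V m_V$ over its vertices. F.~Block and L.~G\"ottsche \cite{BG} replaced each $m_V$ by the corresponding quantum number. I.~Itenberg and Mikhalkin \cite{IM} proved that, in every genus, the resulting Laurent polynomial is independent of the points.

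In higher dimension, refined counts of rational curves were obtained by T.~Mandel \cite{Man} for constraints coming from a $2$-form, and by T.~Blomme \cite{Blo} for more general constraints. A real counterpart is studied in \cite{Blo2}. In positive genus one meets \emph{superabundant} curves, which move in families of more than the expected dimension. B.~Parker \cite{Par} computes Gromov--Witten invariants of threefolds by a sum over tropical curves of all genera together, and tropical counts of complex elliptic curves are due to A.~Cela and S.~Koyama, see \cite{Koy}. These works use other multiplicities. For Blomme's multiplicity, we know of no earlier invariance statement in positive genus for curves that do not lie in a plane.

\subsection{The rational case}

Let $N$ be a lattice of rank $r$ and let $\Delta=(n_e)$ be a family of non-zero vectors of $N$ with sum $0$. At a trivalent vertex $V$ with outgoing slopes $a,b,c$, put $\pi_V=a\wedge b$, which is defined up to sign. The multiplicity of \cite{Blo} is
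$$B_\Gamma=\prod_V[\pi_V]\in\ZZ[\Lambda^2N],\qquad\text{where }[\pi]=q^{\pi}-q^{-\pi}.$$
Ask each end $e$ of a rational curve of degree $\Delta$ to lie in an affine subspace of slope $L_e$, the codimensions adding up to $|\Delta|+r-3$. A combinatorial type is \emph{degenerate} if the linear system which expresses these conditions is singular. The main theorem of \cite[Section~4]{Blo} assumes a $2$-form $\omega$ such that
\begin{equation}\tag{H}
\text{every degenerate trivalent type has a vertex $V$ with $\omega(\pi_V)=0$.}
\end{equation}
It states that, for suitable signs, the sum of the $\pm B_\Gamma$ over the solutions is invariant in $\ZZ[\Lambda^2N/K_\omega]$. Here $K_\omega$ is spanned by all the $\pi_V$ on which $\omega$ vanishes. Our aim is to remove the restriction on the genus, and to replace (H) by the exact condition.

\subsection{Main results}

Fix a genus $g$, and let $s\geqslant2$ be the dimension of the span of $\Delta$. Given a non-empty set $F$ of ends, an \emph{$F$-cut} of a curve is a family of $|F|-1+g$ points whose complement is a union of trees, each containing exactly one end of $F$. This is how the marked points lie on the curves counted in \cite{Mik,IM}. We count curves equipped with $k\geqslant1$ cuts, relative to sets $F_1,\dots,F_k$. For reasons of orientation $k+s$ is taken odd, so one or two cuts are enough. In genus $0$ the cuts are empty if the $F_a$ are singletons, and we are in the setting of \cite{Blo}.

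Let $p$ be the number of marked points. The expected dimension is
$$d=|\Delta|+p+r-3-(s-3)g.$$
The positions of the ends and marked points form a vector space $\EE$. We constrain them to lie in a translate $\lambda\in\EE/W$ of a subspace $W$ of codimension $d$. This is an \emph{incidence problem} if $W$ is a product, that is, if each end and each marked point has its own affine constraint.

To each oriented combinatorial type $S$ of dimension $d$ we attach a multiplicity $m_S\in\QQ[\Lambda^2N]$, independent of the constraints. It equals $\pm B_S$ if $S$ is trivalent. The other types of dimension $d$ are superabundant, and for them $m_S$ is a combination of the products $B_G$ over the trivalent resolutions $G$ of $S$. Let $\BB(\lambda)$ be the sum of the $\varepsilon_Sm_S$ over the solutions of these types, where $\varepsilon_S$ is the sign of the determinant of the linear system. A degenerate type \emph{escapes} if the homogeneous system has a line of solutions, half of which has non-negative lengths.

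\begin{theom}[\ref{thm:main}]
For every genus, degree and slope $W$, and for generic $\lambda,\lambda'$,
$$\BB(\lambda)-\BB(\lambda')=\sum_S\pm m_S,$$
with explicit signs. The sum is over the escaping types which have a solution over the segment $[\lambda,\lambda']$. Thus the count is invariant in a quotient of the coefficient ring if and only if these sums vanish in it.
\end{theom}

For $g=0$ this contains the theorem of \cite{Blo}, with no $2$-form and with a condition on the escaping types alone. Example~\ref{ex:free} gives problems with arbitrarily many unconstrained ends where (H) forces $K_\omega\neq0$, while the count is invariant in $\ZZ[\Lambda^2N]$ itself. For $r=2$ we recover \cite{IM} in every genus (Proposition~\ref{prop:plane}). For generic slopes, no quotient is needed.

\begin{theom}[\ref{thm:generic}]
The count $\BB(\lambda)\in\QQ[\Lambda^2N]$ is independent of the generic point $\lambda$ if $W$ is generic. The same holds for an incidence problem with generic slopes, if the constraints have codimension at least $2$ on the first cut, and at least $1$ on the other cuts and on the ends outside $F_1$.
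\end{theom}

In genus $1$ the parity condition can be dropped when some end is primitive, by changing one vertex factor into $q^{\pi}+q^{-\pi}$ (Proposition~\ref{prop:elliptic}). For instance, we get for every $r$ an invariant refined count of elliptic curves of projective degree $D$ in $\RR^r$ which are cut by points on $(r+1)D$ generic subspaces of codimension $2$. Finally, the signs do not make everything cancel.

\begin{theom}[\ref{thm:nonzero}]
For all $g\geqslant1$ and $s\geqslant3$, some of these invariants are non-zero.
\end{theom}

\subsection{Methods and limits}

One might hope for a simpler statement: that in every genus and for all slopes, unmarked trivalent curves counted with $\pm B_\Gamma$ give an invariant. This is false, whatever the signs. It fails in genus $0$ because of escaping curves (Example~\ref{ex:line}). It fails in genus $1$, even for generic slopes, because a cycle may shrink to a point across a wall (Example~\ref{ex:pentagon}). The cuts push this second phenomenon into codimension $2$.

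We construct a cycle in $\EE$ and take its degree over $\EE/W$. Multiplicities were interpreted as cycles by S.~Lanzat and M.~Polyak \cite{LP} for rational plane curves, and in \cite{Blo}. The underlying relation is the Jacobi identity of the quantum torus \cite{LP,Man,MR}. Two tools come from the theory of graph complexes. One is the correspondence between cyclic orders at the vertices and orientations of $H_1$, see \cite{CV}. The other is to number the edges and perturb their directions independently, as is done for configuration space invariants \cite{Les}. We prove what we use from these.

The results have three limits. First, $m_S$ comes from one specific perturbation when $S$ is superabundant, and we do not claim that it is the only possible choice. Second, incidence problems as in Theorem~\ref{thm:generic} require $r-2\geqslant(s-2)g$. This always holds for $g\leqslant1$, but outside this range our generic constraints couple several ends or points. Third, we give no algebro-geometric interpretation in positive genus.

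\subsection{Plan of the paper}

Section~\ref{sec:curves} introduces curves with cuts, and Section~\ref{sec:cycle} constructs their multiplicities. The invariance theorems are proved in Section~\ref{sec:count}. Section~\ref{sec:prop} compares the invariants with the known ones and proves non-vanishing. The last section contains the examples.

\section{Tropical curves with cuts}\label{sec:curves}

\subsection{Graphs and curves}

Let $M$ be the dual of $N$, and let $N'$ be the intersection of $N$ with the real span of $\Delta$. The family $\Delta$ is ordered. A \emph{graph} $G$ is connected of genus $g$, with vertices of valency at least $3$ and with unbounded ends indexed by $\Delta$. Each flag (half-edge at a vertex) carries an outgoing slope in $N$. The end $e$ has slope $n_e$, the two flags of a bounded edge have opposite slopes, and the slopes at each vertex add up to $0$. A trivalent vertex is \emph{flat} if $\pi_V=0$. For trivalent $G$, we have $B_G\neq0$ exactly when no vertex is flat.

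An oriented bounded edge $j$ has a tail flag $j^-$, a head flag $j^+$, and a slope $u_j$, that of $j^-$. We write $x_f\in N_\RR$ for the position of the vertex of a flag $f$. A \emph{tropical curve} is a graph with non-zero slopes, lengths $\ell_j>0$ and positions such that $x_{j^+}-x_{j^-}=\ell_ju_j$. The usual finiteness argument survives a perturbation of these equations.

\begin{lem}\label{lem:finite}
Let $m\in M$. Assume that $x_{j^+}-x_{j^-}=\ell_j(u_j+\delta_j)$ for all $j$, with $\ell_j>0$ and $|m(\delta_j)|<1$. Then $|m(u_j)|\leqslant\sum_e|m(n_e)|$.
\end{lem}

\begin{proof}
Direct the edges with $m(u_j)\neq0$ so that $m(u_j)\geqslant1$. The function $m(x)$ increases strictly along them, so they contain no directed cycle. By balancing, $m(u)$ is then a sum of directed paths from ends to ends.
\end{proof}

In particular, tropical curves have finitely many graphs, all with slopes in $N'$. From now on all slopes are taken in $N'$. Let $j^*\in H^1(G,\RR)$ be the class of the cochain dual to $j$. A family of lengths comes from positions of the vertices if and only if it is in the kernel of the \emph{closing map}
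$$A:\ell\longmapsto\sum_j\ell_j\,j^*\otimes u_j\in H^1(G,N'_\RR).$$
The target has dimension $sg$. The curve is \emph{superabundant} if $A$ is not onto. A trivalent graph has $E=|\Delta|+3g-3$ bounded edges, and we put $\kappa=E-sg$.

\subsection{Flows and cuts}

A \emph{flow} on $G$ is a locally finite $1$-cycle, in other words a function on the flags with sum zero at each vertex and on each bounded edge. For a non-empty set $F$ of ends, let $H(G,F)$ be the lattice of integer flows which vanish on the ends outside $F$. It has rank $|F|-1+g$, by the exact sequence
\begin{equation}\label{eq:flows}
0\to H_1(G,\ZZ)\to H(G,F)\to\Big\{y\in\ZZ^F:\sum y_e=0\Big\}\to0.
\end{equation}

\begin{defi}
An \emph{$F$-cut} is an ordered family of $|F|-1+g$ points in the interior of edges, bounded or not, such that each component of its complement is simply connected and goes to infinity along exactly one end of $F$.
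\end{defi}

Join the ends of $F$ at a new vertex. Then $H(G,F)$ is the first homology group of the new graph, and a cut consists of one point on each edge outside a spanning tree. Hence, if $(\gamma_b)$ is a basis of $H(G,F)$ and the point $i$ lies on the edge $j_i$, then
\begin{equation}\label{eq:det}
\det\big(\gamma_b(j_i)\big)=\pm1\ \text{ for a cut, and }0\text{ otherwise.}
\end{equation}
Note that every cycle of $G$ contains a point of the cut.

\subsection{Evaluation map}

Fix $F_1,\dots,F_k$ with $k\geqslant1$. A graph is \emph{marked} if it carries an $F_a$-cut for each $a$. Points of different cuts may coincide. There are $p=\sum_a(|F_a|-1+g)$ marked points, and $d=r+\kappa+p$.

The \emph{type} $S$ of a marked tropical curve records its graph and the edge of each marked point. As coordinates we take the position $x$ of the vertex of the first end, the lengths $\ell$, and the distance $\tau_i$ from each marked point to the tail of its edge. The curves of type $S$ form the interior of a closed cone $C_S$ in
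$$U_S=N_\RR\times\ker A\times\RR^p,$$
given by $\ell\geqslant0$ and $0\leqslant\tau_i\leqslant\ell_{j_i}$, where ends have infinite length. The space $U_G$ makes sense for any marked graph. A trivalent type has dimension $d$ exactly when it is not superabundant. The positions of the ends and marked points define a linear map
$$\ev:U_G\longrightarrow\EE=\prod_eN_\RR/\langle n_e\rangle\times N_\RR^p.$$

Choose a generic linear map $\varpi=(\varphi,\psi):N_\RR\to\RR^2$. The \emph{moment} of a flag $f$ of slope $u_f$ is $\mu_f=\det(\varpi u_f,\varpi x_f)$. The moments form a real flow.

\begin{lem}\label{lem:rigid}
Let $G$ be a marked trivalent graph without flat vertex, and fix $a$. Consider an element of $U_G$ whose moments vanish on the ends outside $F_a$, and whose $a$-th cut is mapped to $\ker\varpi$. Then $\ell=0$ and $x\in\ker\varpi$. Moreover, $\ev$ is injective on $U_G$.
\end{lem}

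\begin{proof}
The flow $\mu$ lies in $H(G,F_a)\otimes\RR$ and vanishes on the edges of the cut, so it is zero by \eqref{eq:det}. At each vertex the projected slopes span $\RR^2$, so the vertex lies in $\ker\varpi$. Thus $\ell_j\varpi u_j=0$, and $\ell=0$. If the element is in $\ker\ev$, then $x$ is also parallel to every $n_e$. So $x=0$, and then $\tau=0$.
\end{proof}

\section{Refined multiplicities in arbitrary genus}\label{sec:cycle}

A \emph{chain} is a finite combination of oriented $d$-dimensional polyhedral cones of $\EE$, with coefficients in $\QQ[\Lambda^2N]$. We regard it as a current, by integrating compactly supported forms. A limit of closed chains is therefore closed. Orient all the cones $C_S$ of dimension $d$.

\begin{theo}\label{thm:cycle}
Assume that $k+s$ is odd. There are multiplicities $m_S\in\QQ[\Lambda^2N]$, indexed by the types of dimension $d$, with the following properties.
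\begin{enumerate}
\item[(i)] The chain $Z=\sum_Sm_S\,\ev_*C_S$ is closed.
\item[(ii)] If $S$ is trivalent, then $m_S=\pm B_S$. In general, $m_S$ is a rational combination of the $B_G$, where $G$ is trivalent and gives $S$ by contracting unmarked edges.
\item[(iii)] If $m_S\neq0$, the conclusions of Lemma~\ref{lem:rigid} hold on $U_S$.
\end{enumerate}
\end{theo}

Property (iii) follows from (ii), since $U_S\subset U_G$ for some $G$ without flat vertex. For the other two, we construct a closed chain of perturbed curves and let the perturbation tend to zero.

\subsection{Perturbation of the slopes}

A \emph{numbered graph} is a trivalent graph whose bounded edges are oriented and numbered from $1$ to $E$. Take one variable $t_{j,e}$ for each $j\leqslant E$ and each end $e$, and list them lexicographically as $t_1,\dots,t_\nu$. Put
$$\delta_j=\sum_et_{j,e}n_e,\qquad A_t(\ell)=\sum_j\ell_j\,j^*\otimes(u_j+\delta_j).$$
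An element of $\ker A_t$ is drawn in $N_\RR$ with the edge $j$ directed by $u_j+\delta_j$, the directions of the ends being unchanged. This defines an evaluation map $\ev_t$. The bivectors $\pi_V$ are always computed with the unperturbed slopes.

For a small $\eta>0$ and $0\leqslant m\leqslant\nu$, consider the contractible set
$$P_m=\{t:\ 0<t_i<\eta\,t_1\cdots t_{i-1}\text{ for }i\leqslant m,\quad t_i=0\text{ for }i>m\}.$$
By Lemma~\ref{lem:finite}, the graphs for which $\ker A_t$ contains a positive vector belong to a finite list, independent of the small parameter $t$. A minor of $A_t$ has degree at most $1$ in each variable. On $P_m$, the ratio of two distinct squarefree monomials in $t_1,\dots,t_m$ is either always below $\eta$ or always above $1/\eta$. We may thus choose $\eta$ so that the following hold for all graphs in the list and all $t\in\bigcup P_m$:
\begin{itemize}
\item each minor has constant sign ($+$, $-$ or $0$) on each $P_m$, and vanishes on $P_\nu$ only if it is the zero polynomial;
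\item if $A_0$ is onto and has a positive vector in its kernel, the same is true of $A_t$;
\item if $B_G\neq0$, then $\ev_t$ is injective on $N_\RR\times\ker A_t\times\RR^p$, with inverse bounded uniformly in $t$.
\end{itemize}
The last point follows from Lemma~\ref{lem:rigid} by continuity.

\begin{lem}\label{lem:onto}
Let $t\in P_\nu$ and let $J$ be a set of bounded edges containing no cycle. If some vector of $\ker A_t$ vanishes exactly on $J$, then the restriction of $A_t$ to $\{\ell_J=0\}$ is onto.
\end{lem}

\begin{proof}
The vectors $j^*\otimes n_e$ with $j\notin J$ span the target. If the restriction is not onto, one of them is outside its image. By assumption, the column $j$ is a combination of the other columns of the restriction. Changing $t_{j,e}$ therefore increases the rank. This is impossible, since the rank is maximal on $P_\nu$.
\end{proof}

Let $\GG$ be the set of numbered graphs for which $\ker A_t$ contains a positive vector when $t\in P_\nu$. For $G\in\GG$, the cone $C_t(G)=\ker A_t\cap\RR^E_{\geqslant0}$ has dimension $\kappa$.

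\subsection{Orientations}

An orientation of the zero space is a sign. Fix orientations of $N_\RR$, of $N'_\RR$, and of the last term of \eqref{eq:flows} for each $F_a$. Let $G\in\GG$, and let $o$ be an orientation of $H_1(G,\RR)$.

First, $o$ orients $H^1(G,N'_\RR)\simeq H^1(G,\RR)^s$. As $\RR^E$ is oriented by the numbering, $o$ orients $\ker A_t$. Second, $o$ orients each $H(G,F_a)$. For a positive basis $(\gamma_b)$ of this lattice, put
$$\Theta_a=\sum_{\theta}\sgn(\theta)\,\gamma_{\theta(1)}\times\gamma_{\theta(2)}\times\cdots,\qquad\Theta=\Theta_1\times\dots\times\Theta_k,$$
where $\theta$ runs over the permutations of the basis. In rank $0$, $\Theta_a$ is the sign given by the orientation. Then $\Theta$ is a locally finite $p$-cycle in $G^p$. By \eqref{eq:det}, it is the signed sum of the products of edges which carry $k$ cuts.

Each such product gives a $d$-dimensional cell
$$\{(x,\ell,\tau):\ x\in N_\RR,\ \ell\in C_t(G),\ 0\leqslant\tau_i\leqslant\ell_{j_i}\}.$$
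Let $c_t(G,o)$ be the sum of these cells, oriented by $N_\RR$, $\ker A_t$ and $\Theta$. We have
\begin{equation}\label{eq:parity}
c_t(G,-o)=(-1)^{s+k}c_t(G,o).
\end{equation}

A \emph{ribbon structure} $\sigma$ on $G$ is a cyclic order at each vertex. It fixes the signs of the $\pi_V$, and we put $\alpha(\sigma)=\sum_V\pi_V$. It also gives an orientation $o_\sigma$ of $H_1(G,\RR)$, as follows. Order the set $\VV$ of vertices. The exact sequence
\begin{equation}\label{eq:cell}
0\to H_1(G,\RR)\to\RR^E\to\RR^{\VV}\to\RR\to0
\end{equation}
then orients $H_1(G,\RR)$. Multiply this orientation by the sign of the permutation between the following two lists of flags. The \emph{vertex list} goes vertex by vertex, following the cyclic orders. The \emph{edge list} consists of the ends, followed by $1^-,1^+,\dots,E^-,E^+$. Exchanging two vertices changes both signs, so $o_\sigma$ is well defined. Reversing one cyclic order reverses $o_\sigma$.

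We now set
\begin{equation}\label{eq:Z}
Z_t=\frac1{2^EE!}\sum_{G\in\GG}(\ev_t)_*\Big(\sum_\sigma q^{\alpha(\sigma)}c_t(G,o_\sigma)\Big).
\end{equation}
By \eqref{eq:parity}, the inner sum equals $\prod_V[\pi_V]\cdot c_t(G,o_\sigma)$ for any one $\sigma$. Only graphs with $B_G\neq0$ contribute, so $Z_t$ is a chain.

\subsection{Cancellation at the walls}

\begin{prop}\label{prop:closed}
For $t\in P_\nu$, the chain $Z_t$ is closed.
\end{prop}

\begin{proof}
Consider a facet of a cell. If it meets $\{\ell>0\}$, it is a locus where a marked point reaches a vertex. These facets cancel for each $G$, because $\Theta$ is a cycle.

Any other facet lies over a proper face $\Phi$ of $C_t(G)$. Let $J$ be the set of lengths vanishing on $\Phi$. The part of the cell over $\Phi$ has dimension
$$r+\dim\Phi+p-\#\{i:j_i\in J\}.$$
Hence $\dim\Phi=\kappa-1$ and $J$ carries no marked point. In particular, $J$ contains no cycle. Lemma~\ref{lem:onto} gives $\dim\Phi=\kappa-|J|$, so $J=\{j\}$. The contracted graph $G/j$ has one quadrivalent vertex, and its perturbed closing map is onto.

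Let $G'$ be any resolution of this vertex by an edge numbered $j$. By surjectivity, a positive solution for $G/j$ deforms into one for $G'$ with $\ell_j>0$ small. Thus $G'\in\GG$, and $\Phi$ is a facet of $C_t(G')$. Contraction identifies the flows of $G'$ with those of $G/j$. For a given $o$, the part of $\partial c_t(G',o)$ over $\Phi$ is the same for all $G'$. Indeed, the closing maps differ only in the column $j$, and the terms of $\Theta$ without a point on $j$ are the same.

Fix a ribbon structure on $G/j$, with cyclic order $(f_1,f_2,f_3,f_4)$ at the quadrivalent vertex. It has two ribbon resolutions in which $j^+$ is adjacent to $f_4$. Their new vertices are
$$(f_1,f_2,j^-),\ (j^+,f_3,f_4)\qquad\text{and}\qquad(f_2,f_3,j^-),\ (f_1,j^+,f_4).$$
If $a,b,c$ are the slopes of $f_1,f_2,f_3$, both pairs contribute $a\wedge b+a\wedge c+b\wedge c$ to $\alpha(\sigma)$. Put the new vertices first in $\VV$, in the order written. The two maps $\RR^E\to\RR^\VV$ differ by adding multiples of the column $j$ to other columns, so \eqref{eq:cell} gives the same orientation of $H_1(G/j,\RR)$. The two vertex lists differ by an odd permutation. Hence the orientations $o_\sigma$ are opposite, and the two terms cancel by \eqref{eq:parity}. The resolutions in which $j^-$ is adjacent to $f_4$ cancel in the same way.
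\end{proof}

\subsection{Removing the perturbation}

We send $t_\nu,\dots,t_1$ to zero one after the other. The point is that each step is a perturbation of rank one, so that the limit of a face is a whole face.

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
By descending induction on $m$, we construct a subset $\GG_m\subset\GG$ and a set of edges $J_m$ for each $G\in\GG_m$, such that the following hold for $t\in P_m$.
\begin{itemize}
\item The space $K_t=\ker A_t\cap\{\ell_{J_m}=0\}$ has dimension $\kappa$ and contains a vector which is positive outside $J_m$. Given $o$, it is oriented continuously in $t$.
\item The chain $Z_t$ defined by \eqref{eq:Z}, using $\GG_m$ and the cones $K_t\cap\RR^E_{\geqslant0}$, is closed. Cells with a marked point on $J_m$ have smaller dimension and are omitted.
\end{itemize}
For $m=\nu$, take $\GG$ and $J_\nu=\emptyset$.

Fix $t'\in P_{m-1}$, and complete it into $t\in P_m$ with a small $t_m=t_{j,e}$. Fix $G\in\GG_m$ and work inside $\{\ell_{J_m}=0\}$. Let $K'$ be the kernel of $A_{t'}$ there, and let $J_{m-1}$ be the set of coordinates which vanish on $K'$. If $j\in J_m$, then $K_t=K'$. Otherwise,
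$$A_t\ell=A_{t'}\ell+t_m\ell_j\,j^*\otimes n_e.$$
Applying this to the positive vector of $K_t$, we get $j^*\otimes n_e=A_{t'}w$ for some $w$, which we fix. For small $t_m$, the map
$$\ell\longmapsto y=\ell+t_m\ell_jw$$
is then an isomorphism $K_t\to K'$, and is the restriction of a map tending to the identity. In particular $j\notin J_{m-1}$. For $i\notin J_{m-1}$, the inequality $\ell_i\geqslant0$ tends to the non-trivial inequality $y_i\geqslant0$. For $i\in J_{m-1}\setminus J_m$, we have $\ell_i=-t_mw_i\ell_j$ on $K_t$. The positive vector shows that $w_i<0$, so $\ell_i\geqslant0$ is a consequence of $\ell_j\geqslant0$.

In the coordinates $(x,y,\tau)$, the indicator function of each cell thus converges almost everywhere to that of the cell over $K'\cap\RR^E_{\geqslant0}$. We keep $G$ in $\GG_{m-1}$ if this cone has dimension $\kappa$, and we give $K'$ the limit orientation. This condition and the set $J_{m-1}$ depend only on signs of minors, hence not on $t'$. The orientation is continuous in $t'$, because the kernels have constant dimension over $P_m\cup P_{m-1}$. Since the maps $\ev_t$ are uniformly proper, dominated convergence gives $Z_t\to Z_{t'}$. So $Z_{t'}$ is closed.

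At $m=0$, consider a remaining cell. Its set $J_0$ is unmarked, so it contains no cycle. The cell is then the cone of the type $S=G/J_0$, of genus $g$ and dimension $d$. We define $m_S$ as the total coefficient of $C_S$ in this sum of cells. This gives (i) and the second part of (ii).

Finally, let $S$ be trivalent of dimension $d$. Each of its numberings survives with $J_0=\emptyset$, by the choice of $\eta$. An automorphism of $S$ fixes all the leaves of the trees left by a cut, so it is trivial. There are thus $2^EE!$ numberings. Reversing an edge changes both the orientation given by \eqref{eq:cell} and the sign of the edge list, so it preserves $c_0(G,o_\sigma)$. Exchanging the numbers of two edges reverses $o_\sigma$ and the orientation of the space of lengths, so it also preserves $c_0(G,o_\sigma)$. All numberings contribute equally, and $m_S=\pm B_S$.
\end{proof}

\subsection{Elliptic curves with the other parity}

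For a trivalent graph of genus $1$, let $V_0$ be the vertex of the cycle which is closest to the first end, and put
$$B'_G=(q^{\pi_{V_0}}+q^{-\pi_{V_0}})\prod_{V\neq V_0}[\pi_V].$$

\begin{prop}\label{prop:elliptic}
Assume that $g=1$, that $k+s$ is even and that the first vector of $\Delta$ is primitive. Then Theorem~\ref{thm:cycle} holds with $B'$ in place of $B$, except that $m_S=0$ for every trivalent type with a flat vertex.
\end{prop}

\begin{proof}
A ribbon structure thickens $G$ into an annulus, and $o_\sigma$ directs its core. Let $\chi(\sigma)=\pm1$ according to whether the first end is on the left or on the right. Insert the factor $\chi(\sigma)$ in \eqref{eq:Z}. Now $c_t(G,o)$ does not depend on $o$. Reversing a vertex $V\neq V_0$ changes $\chi$, while reversing $V_0$ does not. So the inner sum is $\pm B'_G\,c_t(G,o)$. The two terms paired in Proposition~\ref{prop:closed} have the same annulus and opposite $o_\sigma$, so they still cancel.

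It remains to treat the graphs with $B'_G\neq0$ and $V_0$ flat, to which Lemma~\ref{lem:rigid} does not apply. No edge joins $V_0$ to itself, since the third edge at $V_0$ would have slope $0$ and lead to a second flat vertex. Hence every bounded edge has a non-flat endpoint, and all slopes are non-zero. Let $v\in U_G$ slide $V_0$ along its line, leaving the other vertices and the marked points in place. The proof of Lemma~\ref{lem:rigid} gives its conclusions modulo $\RR v$, and $\ker\ev=\RR v$.

We claim that both $v$ and $-v$ shorten a bounded edge. By balancing, some edge leaves $V_0$ in the direction of the slide. If no bounded edge does, then this edge is the first end and both edges of the cycle leave in the opposite direction. This contradicts primitivity.

So $\ker\ev$ meets each closed cell only at $0$. By compactness, $\ev_t$ is uniformly proper on the cells for small $t$, which is all that the passage to the limit requires. A limit cone whose span contains $v$ is pushed forward to zero, and we set $m_S=0$ for it. The other limit cones satisfy (iii).
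\end{proof}

Everything in the next section applies to these multiplicities too.

\section{Refined count and invariance}\label{sec:count}

\subsection{Enumerative problem}

Let $W\subset\EE$ be a rational subspace of codimension $d$. Orient $Q=\EE/W$, and let $\rho:\EE\to Q$ be the projection. From now on we only consider the types $S$ of dimension $d$ with $m_S\neq0$. We put $f_S=\rho\circ\ev:U_S\to Q$.

\begin{prob}
Given a generic $\lambda\in Q$, count the marked curves $\Gamma$ of genus $g$ and degree $\Delta$ with $\rho(\ev(\Gamma))=\lambda$.
\end{prob}

A type has at most one solution, and has none if it is \emph{degenerate}, that is, if $\det f_S=0$. The refined count is
$$\BB(\lambda)=\sum_{S:\ \lambda\in f_S(C_S)}\varepsilon_S\,m_S,\qquad\varepsilon_S=\sgn\det f_S.$$
The product $\varepsilon_Sm_S$ does not depend on the orientation of $C_S$.

\begin{defi}
The type $S$ \emph{escapes} if $\ker f_S$ is a line which meets $C_S$ along a half-line $\RR_{\geqslant0}v$. For $\xi\in Q$ we then put
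$$\varepsilon_S(\xi)=\sgn\det(\xi,f_Sv_2,\dots,f_Sv_d),$$
where $(v,v_2,\dots,v_d)$ is a positive basis of $U_S$.
\end{defi}

\subsection{Main results}

\begin{theo}\label{thm:main}
For every $W$ and for generic $\lambda,\lambda'\in Q$,
\begin{equation}\label{eq:wall}
\BB(\lambda)-\BB(\lambda')=\sum_{\substack{S\text{ escaping}\\ f_S(C_S)\cap[\lambda,\lambda']\neq\emptyset}}\varepsilon_S(\lambda'-\lambda)\,m_S.
\end{equation}
The count is therefore invariant modulo an ideal if and only if the ideal contains all these sums. In particular, it is invariant modulo the multiplicities of the escaping types.
\end{theo}

If the escaping types have pairwise distinct hyperplanes $f_S(U_S)$, a short segment isolates each term of \eqref{eq:wall}. Their multiplicities then generate the smallest possible ideal.

\begin{coro}\label{cor:rational}
Let $g=p=0$, and let $K\subset\Lambda^2N$ be a subgroup such that each escaping type has a vertex with $\pi_V\in K$. Then the signed count with multiplicities $B_\Gamma$ is invariant in $\ZZ[\Lambda^2N/K]$.
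\end{coro}

Indeed, in genus $0$ the types of dimension $d$ are trivalent, so \eqref{eq:wall} is an identity in $\ZZ[\Lambda^2N]$. Escaping types are degenerate, so under (H) one may take $K=K_\omega$. This is the main theorem of \cite{Blo}.

\begin{theo}\label{thm:generic}
In each of the following cases no type is degenerate, and $\BB(\lambda)\in\QQ[\Lambda^2N]$ is independent of the generic point $\lambda$.
\begin{enumerate}
\item[(a)] The subspace $W$ is generic.
\item[(b)] We have $W=\prod_eL_e\times\prod_iL_i$, with generic factors of prescribed codimensions. These are at least $2$ for the points of the first cut, and at least $1$ for the other points and for the ends outside $F_1$.
\end{enumerate}
\end{theo}

The lower bounds in (b) add up to $|\Delta|-1+g+p$. This leaves $r-2-(s-2)g$ further conditions, which may be distributed at will.

\subsection{Proofs of invariance}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
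The map $\ev$ embeds each $C_S$. Subdivide the images into a fan. Choose $I=[\lambda,\lambda']$ so that it avoids the projections of cones of this fan which have dimension at most $d-2$, and so that its endpoints avoid the spans of those of dimension $d-1$. The strip $\rho^{-1}(I)$ is cooriented by the orientations of $I$ and $Q$. It is transverse to the fan, so it cuts out of $Z$ a locally finite $1$-chain. As $Z$ is closed, the boundary of this chain lies over $\lambda$ and $\lambda'$. A solution over $\lambda'$ appears in it with coefficient $\varepsilon_Sm_S$, and a solution over $\lambda$ with coefficient $-\varepsilon_Sm_S$. The coefficients of the boundary thus add up to $\BB(\lambda')-\BB(\lambda)$.

We compute the same sum type by type. The set $C_S\cap f_S^{-1}(I)$ is empty if $f_S$ has corank at least $2$, and is otherwise a closed convex subset of a line. A segment or a whole line contributes $0$. A half-line occurs exactly when $S$ escapes and $f_S(C_S)$ meets $I$. It is oriented towards infinity if and only if $\varepsilon_S(\lambda'-\lambda)=1$, so it contributes $-\varepsilon_S(\lambda'-\lambda)m_S$.
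\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
There are finitely many types, and $\det f_S$ is a polynomial in the $d$ linear forms which define $W$. We have to show that it is not identically zero. In case (a), this follows from the injectivity of $\ev$.

In case (b), start from the following forms: the moment of each end outside $F_1$, both $\varphi$ and $\psi$ at each point of the first cut, and $\varphi$ at each other point. Take all the remaining forms to be zero. By Theorem~\ref{thm:cycle}(iii), the resulting map $f^0:U_S\to\RR^d$ has as kernel the space $T$ of translations by $\ker\varpi$. Here we use that $\varphi$ vanishes on no slope, which forces $\tau=0$.

Since $n_e\notin\ker\varpi$, every linear form on $T$ is the restriction of a form on $N_\RR/\langle n_e\rangle$, and of course of a form on $N_\RR$. We can therefore choose a second system of forms $f^1$, with the same number of forms on each end and point, which maps $T$ isomorphically onto a complement of the image of $f^0$. Then $f^0+\epsilon f^1$ is invertible for small $\epsilon\neq0$.

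In both cases no type escapes, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{rem}\label{rem:product}
Every problem is an incidence problem in a larger space. A curve of degree $\Delta$ in $N_\RR\times W$ lies in a fibre $N_\RR\times\{w\}$. Lift $\lambda$ to $\EE$, and ask the end $e$ to lie in $\{(\lambda_e+w_e,w):w\in W\}$, and similarly for the marked points. These conditions say that $\ev(\Gamma)=\lambda+w$. The two counts agree up to a global sign.
\end{rem}

\section{First properties of the invariants}\label{sec:prop}

\subsection{Relation to the known invariants}

\begin{prop}\label{prop:plane}
Let $r=s=2$ and $k=1$. Fix the marked points and the ends outside $F_1$. Then only trivalent types have $m_S\neq0$, none of these is degenerate, and for one of the two orientations of $Q$,
$$\varepsilon_Sm_S=\prod_V(q^{m_V}-q^{-m_V}),\qquad m_V=|\det\pi_V|.$$
\end{prop}

\begin{proof}
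Take $\varpi=\mathrm{id}$. Let $G$ be a numbered graph without flat vertex, with the ribbon structure $\sigma$ for which all $\det\pi_V$ are positive. We compute orientations up to signs that depend only on $|\Delta|$, $g$ and $F_1$.

The space $N_\RR\times\ker A$ is defined in $N_\RR^\VV\times\RR^E$ by the equations $\ell_ju_j-x_{j^+}+x_{j^-}=0$. The two descriptions give the same orientation, because the exact sequence
$$0\to N_\RR\to N_\RR^\VV\to N_\RR^E\to H^1(G,N_\RR)\to0$$
is complex linear for $N_\RR\simeq\CC$. Eliminating $\ell_j$ leaves the equation $\mu_{j^-}+\mu_{j^+}=0$. At a vertex $V$, the moments of two consecutive flags are coordinates for its position, with determinant $\det\pi_V>0$. So the moments identify $N_\RR\times\ker A$ with the space of real flows, and a dimension count shows that $A$ is onto. This space of flows is oriented as the kernel of the map $\RR^{\text{flags}}\to\RR^\VV\times\RR^E$, with the flags in the order of the vertex list. Passing to the edge list and solving the edge equations first, we see that this is the orientation induced by $o_\sigma$ through \eqref{eq:flows}.

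The position of the point $i$ is measured by $\tau_i$ and by the moment of its edge. Fixing the ends outside $F_1$ leaves the flows in $H(G,F_1)\otimes\RR$. The sign of the Jacobian is therefore the determinant \eqref{eq:det}. This is also the coefficient of the cell in $\Theta$, and the formula for $\varepsilon_Sm_S$ follows.

Suppose now that a type $G/J$ of dimension $d$ has $J\neq\emptyset$, and let $i\in J$ join $V$ to $V'$. Since $\dim\ker A=\kappa$, the length $\ell_i$ vanishes on $\ker A$. Remove the closed edge $i$ from $G$. If every remaining component contained an end, there would be a flow passing through $V$ and avoiding $V'$. It would have $x_{V'}=0\neq x_V$, so $\ell_i\neq0$. Hence some component $Y$ contains no end. Translate a curve of type $G/J$ so that $x_V=x_{V'}=0$. Balancing gives
$$\sum_{j\subset Y}\ell_j|u_j|^2=\sum_{j\subset Y}\langle u_j,x_{j^+}-x_{j^-}\rangle=0,$$
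so all the edges of $Y$ are in $J$. Together with $i$, they form a connected graph with at least two edges and no leaf other than $V$ or $V'$. It contains a cycle, which is impossible as $J$ is unmarked.
\end{proof}

Let $F_1$ consist of all the ends. By the same description in terms of flows, a trivalent curve without flat vertex through $|\Delta|-1+g$ generic points is cut by them. So $\BB$ is the invariant of \cite{IM}, up to the labelling of the ends, the substitution $q\mapsto q^2$ and a factor $q-q^{-1}$ for each vertex.

\begin{rem}
In genus $0$, our count reduces modulo $K_\omega$ to that of \cite{Blo}, up to a global sign. The signs there compare the orientations given by $f_S$ and by the $\omega$-problem. By \cite[Section~3.2]{Blo}, the determinant of the latter is $\pm\prod_V\omega(\pi_V)$ times a factor independent of the tree. This is a polynomial identity, so the sign does not depend on $\omega$. Taking $\omega=\varphi\wedge\psi$, the computation above shows that for our orientations it does not depend on the tree either.
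\end{rem}

\subsection{Non-vanishing}

Call a trivalent curve \emph{skew} if its edges, bounded or not, span pairwise distinct lines, and three of these lines meet only at a vertex. It has no flat vertex, and the nearby curves of the same type are skew.

\begin{lem}\label{lem:skew}
For all $g\geqslant1$ and $s\geqslant3$, there is a non-superabundant skew curve of genus $g$ in $\RR^s$ whose degree spans $\RR^s$.
\end{lem}

\begin{proof}
For $g=1$, join cyclically the vertices $X_0,\dots,X_s$ of a lattice simplex by edges of length $1$, and attach at $X_i$ an end of slope $2X_i-X_{i-1}-X_{i+1}$. A point other than $X_i$ on the line of this end has barycentric support $\{i-1,i+1\}$ or $\{i-1,i,i+1\}$. So this curve $\Gamma_1$ is skew.

Given a skew curve $\Gamma$, take an image of $\Gamma_1$ by a rational affine automorphism, such that one of its ends overlaps an end of $\Gamma$ and has the opposite slope. Merge these two ends into a bounded edge, on a line $D$. The affine automorphisms fixing $D$ pointwise act transitively on its complement, and we may also translate along $D$. Since $s\geqslant3$, for a generic choice no new line meets an old one, apart from $D$. After clearing the denominators of the slopes, we get a skew curve with one more cycle. The cycles are disjoint and each spans $\RR^s$, so the closing map is onto.
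\end{proof}

\begin{theo}\label{thm:nonzero}
For all $g\geqslant1$ and $r=s\geqslant3$, there are $\Delta$, $(F_a)$ and $W$ such that no type is degenerate and the invariant $\BB$ is non-zero.
\end{theo}

\begin{proof}
Take $\Gamma$ as in Lemma~\ref{lem:skew}, and let each $F_a$ consist of all the ends. The flow $\varphi(u)$ vanishes on no edge, so by \eqref{eq:det} every edge belongs to some cut. Mark $\Gamma$ with $k\geqslant2$ cuts, with $k+s$ odd, so that each edge carries a point. Let $S$ be its type and $\Lambda=\ev(U_S)$. We take $\Gamma$ generic in its type, so that $z=\ev(\Gamma)$ lies in no space $\ev(U_{S'})$ other than $\Lambda$, and $\pm z$ lies on the boundary of no cone $\ev(C_{S'})$.

Suppose that a curve $\Gamma'$ of type $S'$ has $\ev(\Gamma')=\pm z$. We show that the sign is $+$ and that $S'=S$. Sliding one marked point of $\Gamma$ gives a vector of $\Lambda=\ev(U_{S'})$. It fixes the ends and a whole cut, so by Theorem~\ref{thm:cycle}(iii) it fixes the vertices of $\Gamma'$. The point therefore lies on an edge of $\Gamma'$ with the same direction. It follows that $\Gamma'$ has an edge on each of the $|\Delta|+E$ lines of $\pm\Gamma$. So it is trivalent, with exactly one edge on each line. By skewness, it has the same vertices and the same incidences as $\pm\Gamma$. At each vertex, balancing determines the three slopes up to a common factor. This factor is the same at adjacent vertices and equals $1$ on the ends. Thus the slopes are those of $\Gamma$, and the lengths are those of $\Gamma$ multiplied by the sign. This proves the claim.

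Take $\rho_0:\EE\to\RR^d$ generic among the linear maps with $\rho_0(z)=0$. It is invertible on each $\ev(U_{S'})\neq\Lambda$, and its kernel on $\Lambda$ is $\RR z$. Choose $\rho_1$ with $\rho_1(z)\notin\rho_0(\Lambda)$, and a generic $\lambda$. For small $\epsilon\neq0$, no type is degenerate for $\rho_0+\epsilon\rho_1$. The types whose span is not $\Lambda$ give a contribution independent of $\epsilon$. The preimage of $\lambda$ in $\Lambda$ is $cz/\epsilon+O(1)$, with $c\neq0$. By the claim, it lies in the cone of $S$ alone for one sign of $\epsilon$, and in no cone for the other. The two invariants differ by $\pm B_S\neq0$, so one of them is non-zero. A nearby rational map gives $W$.
\end{proof}

By Remark~\ref{rem:product}, these are also invariants of incidence problems, in a space of larger dimension.

\section{Examples}

\begin{expl}\label{ex:line}
Escaping types cannot be ignored. As in the last example of \cite{Blo}, consider lines with two fixed ends. Take $\Delta=\{e_0,e_1,e_2,e_3\}$ in $\ZZ^3$, with $e_0=-e_1-e_2-e_3$, and fix the ends $e_0$ and $e_1$. There is one solution. According to the side of a hyperplane on which $\lambda$ lies, its multiplicity is
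$$[e_1\wedge e_2][(e_1+e_2)\wedge e_3]\qquad\text{or}\qquad[e_1\wedge e_3][(e_1+e_3)\wedge e_2].$$
No choice of signs makes these equal in $\ZZ[\Lambda^2N]$. Their difference is $\pm[e_2\wedge e_3][e_1\wedge(e_2+e_3)]$, the multiplicity of the third type, which escapes.
\end{expl}

\begin{expl}\label{ex:free}
Degenerate types need not escape. Let $r=3$, $g=p=0$, $m\geqslant3$ and
$$\Delta=\{n_1,\dots,n_m,w_1v,\dots,w_{m-1}v\},\qquad w_i>0.$$
Call the last $m-1$ ends vertical. Assume that no trivalent tree whose degree is the projection of $(n_1,\dots,n_m)$ along $v$ has a flat vertex. Fix the ends $2,\dots,m$, ask the end $1$ to lie in a plane transverse to $v$, and leave the vertical ends free.

Consider a solution for $\lambda=0$ in the closed cone of a type without flat vertex. In the projection along $v$ all moments vanish. So the vertices not adjacent to a vertical end all sit at one point $cv$, from which $m$ branches leave. The constraint on the end $e$ reads $c+\sum w_ih_i=0$, where the sum is over the vertical ends attached to its branch, at distances $h_i\geqslant0$. Some branch carries no vertical end, so $c=0$, and then all the $h_i$ vanish. Hence no type escapes, and the count is invariant in $\ZZ[\Lambda^2N]$.

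On the other hand, attaching all the vertical ends along one branch gives a degenerate type without flat vertex. So (H) fails for every $\omega$ with $K_\omega=0$.

For $m=3$, choose constraints which force a vertical end on each of the branches $2$ and $3$. There are two solutions. One has multiplicity
$$[w_1n_2\wedge v]\,[w_2n_3\wedge v]\,[(n_2+w_1v)\wedge(n_3+w_2v)],$$
and the other is obtained by exchanging $w_1$ and $w_2$. If $w_1\neq w_2$, the two Newton polytopes differ and the invariant is non-zero.
\end{expl}

In the last two examples $g=1$, the lattice $N$ is generated by $u_0,\dots,u_r$ with $\sum u_i=0$, and $n_i=u_{i-1}-u_i$ for $i\in\ZZ/(r+1)$. Scale the cycle of a curve to length $1$, and let $\theta_i\in\RR/\ZZ$ be the point where the branch of the end $i$ is attached. The cycle closes up with integer slopes if and only if $\sum\theta_in_i\in N$. This means that all the differences $\theta_{i+1}-\theta_i$ are equal to one element $c$ of $\frac1{r+1}\ZZ/\ZZ$. The value $c=0$ gives a contracted cycle and is excluded.

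\begin{expl}\label{ex:pentagon}
The cuts cannot be omitted. For $r=4$ there are two unmarked curves up to translation and homothety, given by $c=\pm\frac15$ and $c=\pm\frac25$. Both are non-superabundant pentagons, with multiplicities
$$B_1=\prod_i[u_{i-1}\wedge u_i],\qquad B_2=\prod_i[(u_i+u_{i+2})\wedge(u_{i-1}+u_{i+2})].$$
These are linearly independent, since their Newton polytopes have different edge directions. Ask the five ends to lie in hyperplanes of generic slopes. Each type has a solution over an open half-space of $\RR^5$, and both half-spaces are bounded by the image of the translations. Across this wall the count jumps by $\pm B_1\pm B_2\neq0$, whatever the signs.
\end{expl}

\begin{expl}
Now take one cut with $F_1=\{0\}$, that is, one point on the cycle. Ask it to lie in a subspace of codimension $2$ and slope $L$, and ask the ends $1,\dots,r$ to lie in hyperplanes meeting at a single point $O$. The curves of a given unmarked type which satisfy the conditions on the ends are homothetic with centre $O$. Their signed count is the winding number of the cycle around $O+L$. For $r=4$ we get
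$$\BB=\pm w_1B_1\pm w_2B_2,$$
where $w_1,w_2$ are the winding numbers of the two pentagons.

For $r=3$ we use Proposition~\ref{prop:elliptic}. The value $c=\frac12$ gives a double edge, whose two contributions cancel. The value $c=\pm\frac14$ gives a quadrilateral, with winding number $w_1$, and
$$\BB=\pm w_1\,(q^{u_3\wedge u_0}+q^{-u_3\wedge u_0})\,[u_0\wedge u_1]\,[u_1\wedge u_2]\,[u_2\wedge u_3].$$
In both cases, take the hyperplanes through a generic point $O$ near the barycentre of the first polygon, and $L$ near the kernel of $u_j\mapsto e^{2\pi ij/(r+1)}$. The polygon then projects to a convex polygon around $O$. So $w_1=\pm1$, and the invariant is non-zero on an open set of slopes.
\end{expl}

\end{document}
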